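# The additive constant of gravitational entropy derived from the type of the horizon algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of a gravitational crossed product is defined up to an additive constant. Tsilioukas recently argued that in four dimensions the Gauss–Bonnet term enters this constant through the normalization of the trace. The argument assumes that the algebraic and replica entropies agree including their constants, and it leaves this agreement open. We prove it whenever the semiclassical algebra is of type III$_1$ and the replica amplitudes are those of a positive trace governed by a stable saddle near $n=1$. The trace at finite Newton constant, divided by an explicit factor, converges to the crossed-product trace. The logarithm of this factor is the sum of the area term, the Euler term, the loop correction and a heat-capacity term. All Rényi entropies converge with the same constant, and the algebraic entropy of a state of finite mean energy is the largest microscopic entropy compatible with its correlators. Factoriality, stationarity and the absence of topology-changing operators are not required, while the conclusion can fail for type III$_\lambda$. Finally, we derive a selection rule for topology change and apply it to topological black holes in anti-de Sitter space.

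## I. Introduction

Black holes carry an entropy proportional to their horizon area [1], and the Euclidean path integral assigns to this entropy an absolute value [2,3]. In four dimensions a Gauss–Bonnet term with coupling $\alpha$ leaves the solutions unchanged but adds $\mathcal S_{\rm top}\chi(\Sigma)$ to the entropy, where $\mathcal S_{\rm top}=2\pi\alpha/G$ and $\chi(\Sigma)$ is the Euler characteristic of the horizon cross-section [4].

The algebraic description gives less. For $G\to0$ the exterior observables form an algebra of type III$_1$ [5], and adjoining the energy produces a crossed product of type II [6–8]. Its von Neumann entropy is the generalized entropy up to a state-independent constant, which the recent extensions of the construction also leave undetermined [9].

In [10] Tsilioukas related the two descriptions through

$$\mathrm{Tr}_\Sigma=e^{\mathcal S_{\rm top}\chi(\Sigma)}\,\mathrm{Tr}_0 , \tag{1}$$

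for stationary horizons and under three hypotheses:

- (A) the algebra is of type III$_1$, with geometric modular flow;
- (B) the algebraic and replica entropies agree, including the constant;
- (C) each topological sector is a factor, and no observable changes the topology.

A further assumption ensures that the quantum algebra does not depend on $\alpha$. Hypothesis (B) is identified in [10] as the open condition, and it is still assumed in the sequel [11]. It is known to hold in Jackiw–Teitelboim gravity [12].

The closest result in higher dimensions is due to Chandrasekaran, Penington and Witten [7], who argued that the type II trace is a rescaled limit of the trace at finite $N$. Their argument takes the density of states to be smooth, and the correlators to be thermal, in energy windows of order one. Later work interpreted entropy differences as relative state counts [13], constructed particular type I approximations of the crossed product [14], and compared trace normalizations across inclusions [15].

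In this work we derive (B) from the type III$_1$ property. The difficulty is one of resolution. A saddle that is controlled for $|n-1|<\epsilon$ sees the spectrum only after averaging over windows of width $1/\epsilon$, whereas the crossed product resolves windows of every fixed width. We show that type III$_1$ forbids any structure on the finer scales. Thus the two inputs of [7] become conclusions, and the constant can be read from the saddle.

Several ingredients are borrowed. Smoothing with a band-limited kernel is the classical method for local limit theorems [16], and it has been used to bound microcanonical entropies in conformal field theory [17]. The heat-capacity correction to the entropy is well known [18]. The link between type III$_1$ and translation invariance of modular energy distributions underlies the embezzlement of entanglement [19], and our variational statement follows the coarse-graining idea of [20]. The new element is the limit theorem for the full noncommutative trace and its entropies.

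The paper is organized as follows. In Sec. II we define the two entropies to be compared, and in Sec. III we state the result. Sections IV to VI contain the proof. In Sec. VII we examine the hypotheses and admit topology-changing operators, and in Sec. VIII we treat topological black holes. Section IX lists what remains open and Sec. X concludes.

## II. The replica and algebraic descriptions

### A. The theory at finite Newton constant

Let $G$ run through a sequence tending to zero. For each $G$ the subregion is described by a von Neumann algebra $\mathcal N_G$ with a faithful normal semifinite trace $\mathrm{Tr}_G$. The reference state is proportional to $e^{-K_G}$, with $K_G$ self-adjoint and affiliated with $\mathcal N_G$. For a static black hole $K_G=\beta H$. The trace may be that of a dual field theory, or it may be defined by gluing Euclidean amplitudes as in [12,21]. We assume nothing about the type of $\mathcal N_G$.

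The light observables form a separable unital C\*-algebra $\mathcal A$, with a pointwise norm-continuous flow $\sigma_t$ and unital \*-homomorphisms $a\mapsto a_G\in\mathcal N_G$ such that

$$\sigma_t(a)_G=e^{-itK_G}a_Ge^{itK_G}.$$

One obtains such an algebra from countably many uniformly bounded sequences $(a_G)$, for instance exponentials of smeared fields, by smearing in $t$ and taking the algebra generated by all translates. As in [7], the energy is not among the light observables.

The replica amplitudes are

$$Z_G(n)=\mathrm{Tr}_G\,e^{-nK_G},\qquad \omega_G(a;n)=\frac{\mathrm{Tr}_G\,(a_Ge^{-nK_G})}{Z_G(n)} . \tag{2}$$

Throughout we assume that $Z_G(1)<\infty$ and that the semiclassical limit $\omega(a)=\lim_{G\to0}\omega_G(a;1)$ exists.

### B. The limiting algebra and its trace

A weak-\* limit of KMS states is a KMS state. Hence $\omega$ extends to a faithful normal state on the von Neumann algebra $\mathcal M$ of its GNS representation, with modular flow $\sigma_t$ [22]. The crossed product $\hat{\mathcal M}=\mathcal M\rtimes_\sigma\mathbb R$ is generated by $\mathcal M$ and an operator $X$ with $e^{-itX}ae^{itX}=\sigma_t(a)$. The dual action $\theta_t$ fixes $\mathcal M$ and sends $f(X)$ to $f(X-t)$.

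We use two standard facts [23]. Firstly, $\hat{\mathcal M}$ has a faithful normal semifinite trace $\tau$ with

$$\tau\big(af(X)\big)=\omega(a)\int e^{u}f(u)\,du,\qquad \tau\circ\theta_t=e^{t}\tau , \tag{3}$$

for bounded $f$ with $e^uf$ integrable. Secondly, $\mathcal M$ is of type III$_1$, meaning a direct integral of III$_1$ factors, exactly when $\theta$ acts trivially on the center of $\hat{\mathcal M}$. If $\mathcal M$ is a III$_1$ factor, then $\hat{\mathcal M}$ is a factor.

In order to compare $\tau$ with $\mathrm{Tr}_G$ we need operators that exist on both sides. Let $\mathcal B$ be the C\*-crossed product of $\mathcal A$ by $\sigma$, which is the closed span of the elements $af(X)$ with $f\in C_c(\mathbb R)$. By its universal property, for every real $E$ there is a \*-homomorphism

$$\mathcal B\to\mathcal N_G,\qquad x\mapsto x_{G,E},\qquad \big(af(X)\big)_{G,E}=a_G\,f(K_G-E). \tag{4}$$

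There is also a \*-homomorphism $\mathcal B\to\hat{\mathcal M}$ with weakly dense range, which we leave implicit. The dual action is pointwise norm continuous on $\mathcal B$, and $(\theta_tx)_{G,E}=x_{G,E+t}$.

We denote by $\mathcal B_0$ the operators confined to a finite energy window, namely those $x\in\mathcal B$ with $g(X)x=xg(X)=x$ for some $g\in C_c(\mathbb R)$, $0\le g\le1$. We call $g$ a cutoff for $x$. The set $\mathcal B_0$ is a dense $\theta$-invariant \*-subalgebra, and its elements are of trace class on both sides. By polynomial approximation, it contains $h(x)$ whenever $x\in\mathcal B_0$ is self-adjoint and $h$ is continuous with $h(0)=0$.

### C. The Euler term on replica manifolds

With its boundary terms, the Gauss–Bonnet action multiplies the amplitude of a manifold $M$ by $e^{\mathcal S_{\rm top}\chi(M)}$ [10]. For an $n$-fold cyclic cover branched over a smooth closed surface $\Sigma$, counting the cells of a lifted triangulation gives

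$$\chi(M_n)=\chi(\Sigma)+n\,[\chi(M_1)-\chi(\Sigma)] .$$

The part proportional to $n$ is a constant shift of $K_G$, which we absorb in its definition. The Euler term then contributes $\mathcal S_{\rm top}\chi(\Sigma)$ to $\log Z_G(n)$, and it cancels from the normalized correlators on the saddle.

## III. Statement of the result

We use the following two hypotheses.

**(A′)** $\mathcal M$ is of type III$_1$, with arbitrary center.

**(S)** A stable saddle governs the amplitudes (2) in some complex disc $D$ centered at $n=1$, which is independent of $G$ and may be arbitrarily small. Precisely, the traces converge in $D$ and

$$Z_G(n)=\exp\Big[-\frac{I(n)}{G}+\mathcal S_{\rm top}\chi(\Sigma)+W_G(n)\Big]. \tag{5}$$

Here $I$ and $W_G$ are holomorphic in $D$ and real for real $n$, with $I''(1)<0$ and $\sup_D|W_G|=o(G^{-1/2})$. Moreover, for each $a$ in a dense subspace $\mathcal A_0\subset\mathcal A$ containing $1$, the function $\omega_G(a;n)$ is bounded on $D$ uniformly in $G$.

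In Eq. (5), $I/G$ is the classical Einstein action and $W_G$ contains the loop corrections, including possible logarithms of $G$. The classical modular energy, the heat capacity and the area are [2,3]

$$E_G=\frac{I'(1)}{G},\qquad c_G=-\frac{I''(1)}{G},\qquad \frac A4=I'(1)-I(1).$$

We write $x_G=x_{G,E_G}$ and $X_G=K_G-E_G$. Rényi entropies with respect to $\mathrm{Tr}_G$ and $\tau$ are denoted by $S_q$ and $S_q^\tau$, and for the von Neumann entropy, $q=1$, we omit the index.

**Result 1 (Absolute normalization of the trace).** *Assume (A′) and (S), and define*

$$\boxed{\;C_G=\frac{A}{4G}+\mathcal S_{\rm top}\,\chi(\Sigma)+W_G(1)-\frac12\log(2\pi c_G)\;} \tag{6}$$

*Then the following statements hold as $G\to0$.*

*(a) For every $x\in\mathcal B_0$,*

$$e^{-C_G}\,\mathrm{Tr}_G\,x_G\longrightarrow\tau(x). \tag{7}$$

*Additionally, $C_G=\log\mathrm{Tr}_G\,\mathbf 1_{(-\infty,0]}(X_G)+o(1)$.*

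*(b) For every positive $\rho\in\mathcal B_0$ with $\tau(\rho)=1$, and every real $q>0$ including $q=1$,*

$$S_q\Big(\frac{\rho_G}{\mathrm{Tr}_G\,\rho_G}\Big)=S_q^\tau(\rho)+C_G+o(1). \tag{8}$$

*(c) Let $\varphi$ be any normal state of $\hat{\mathcal M}$ with $\varphi(|X|)<\infty$. Call a sequence of normal states $\varphi_G$ of $\mathcal N_G$ a lift of $\varphi$ if $\varphi_G(x_G)\to\varphi(x)$ for all $x\in\mathcal B$ and $\varphi_G(|X_G|)\to\varphi(|X|)$. Every lift satisfies*

$$\limsup_{G\to0}\,\big[S(\varphi_G)-C_G\big]\le S^\tau(\varphi), \tag{9}$$

*and there is a lift for which the limit exists and equals $S^\tau(\varphi)\in[-\infty,\infty)$.*

The left-hand side of Eq. (8) is the replica entropy, and the right-hand side is the algebraic entropy for the trace

$$\mathrm{Tr}_\Sigma\equiv e^{C_G}\,\tau .$$

Hence part (b) is hypothesis (B) of [10], with both sides built from the same amplitudes. Two theories that differ only in $\alpha$ share $I$, $W_G$ and $\omega$ by Sec. II C. They therefore have the same $\hat{\mathcal M}$ and $\tau$, and Eq. (6) gives Eq. (1), with $\mathrm{Tr}_0$ now determined as well.

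### Scope of the statement

We make three remarks.

*(i) Hypothesis (S) concerns the Euclidean side only.* It states that the saddle-point evaluation used to define the replica entropy is valid near $n=1$, and that light insertions do not displace the saddle. It does not refer to the crossed product, and by itself it does not imply Eq. (7), as we show in Sec. VII A.

*(ii) Stationarity and factoriality are not used.* The operator $K_G$ can be the modular Hamiltonian of any state obeying (S), with $\Sigma$ the branching surface. When $\mathcal M$ has a center, $\tau$ could a priori be reweighted by a central function, which is the freedom left in [10]. Equation (7) shows that this function is constant.

*(iii) The constant refers to a definite zero of energy.* Replacing $E_G$ by $E_G+t$ adds $t$ to $C_G$ and subtracts $t$ from $S^\tau$, so their sum is unambiguous. For a Hilbert-space trace, part (a) says that $e^{C_G}$ is asymptotically the number of states below the classical energy.

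## IV. The saddle and the averaged trace

In this section we use only (S). Note that Eq. (6) is equivalent to

$$e^{C_G}=\frac{Z_G(1)\,e^{E_G}}{\sqrt{2\pi c_G}} . \tag{10}$$

For $x\in\mathcal B_0$, or for $x=af(X)$ with $f\in C_c(\mathbb R)$, we define the profile

$$\phi_G^x(t)=e^{-C_G-t}\,\mathrm{Tr}_G\,(\theta_tx)_G . \tag{11}$$

It is linear and positive in $x$, and it vanishes on commutators in $\mathcal B_0$. Equation (7) is the statement $\phi^x_G(0)\to\tau(x)$.

Let $\Phi_G(p)=e^{ipE_G}Z_G(1+ip)/Z_G(1)$. By Cauchy's estimates, $W_G'$ and $W_G''$ are $o(G^{-1/2})$ on a smaller disc. Thus Eq. (5) gives, for small real $p$,

$$\log\Phi_G(p)=-\tfrac12c_Gp^2+O(|p|^3/G)+ip\,W_G'(1)+o(G^{-1/2})\,p^2 ,$$

where $W_G'(1)$ is real. We can therefore fix $0<\epsilon\le1$ such that, for small $G$ and every real $\xi$,

$$|\Phi_G(p)|\le e^{-c_Gp^2/4}\quad(|p|\le\epsilon),\qquad \Phi_G(\xi/\sqrt{c_G})\to e^{-\xi^2/2}. \tag{12}$$

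We average with the Fejér kernel

$$F(t)=\frac{1-\cos\epsilon t}{\pi\epsilon t^2}=\frac1{2\pi}\int_{-\epsilon}^{\epsilon}\Big(1-\frac{|p|}\epsilon\Big)e^{-ipt}\,dp .$$

It is nonnegative, has unit integral, and is bounded below on $[-1,1]$ by some $F_0>0$. Finally, let $\mu_G(J)=e^{-C_G}\mathrm{Tr}_G\mathbf 1_J(X_G)$ be the rescaled counting measure.

**Lemma 1.** *Assume (S). There are constants $b$ and $b_R$ such that, for small $G$, all real $s,t$, and all $x\in\mathcal B_0$ with a cutoff supported in $[-R,R]$,*

$$\mu_G([s,s+1])\le b\,e^{s},\qquad |\phi_G^x(t)|\le b_R\|x\| . \tag{13}$$

*Moreover, for every $x\in\mathcal B_0$,*

$$\int F(t)\,\phi_G^x(t)\,dt\longrightarrow\tau(x). \tag{14}$$

*Proof.* Take first $x=af(X)$ with $a\in\mathcal A_0$ and $f\in C_c(\mathbb R)$, and put $\tilde f(p)=\int e^{(1+ip)u}f(u)\,du$. For a spectral value $\lambda$ of $X_G$ we have

$$\int e^{-(1+ip)t}f(\lambda-t)\,dt=e^{-(1+ip)\lambda}\tilde f(p).$$

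Since $Z_G(1)<\infty$, Fubini's theorem and Eq. (10) give

$$\int F(t-s)\,\phi_G^x(t)\,dt=\sqrt{\frac{c_G}{2\pi}}\int_{-\epsilon}^{\epsilon}\Big(1-\frac{|p|}{\epsilon}\Big)e^{ips}\,\Phi_G(p)\,\omega_G(a;1+ip)\,\tilde f(p)\,dp . \tag{15}$$

By Eq. (12) and (S), this is bounded uniformly in $s$ and $G$. The functions $\omega_G(a;\cdot)$ are holomorphic and uniformly bounded, hence equicontinuous at $n=1$. Setting $s=0$ and $p=\xi/\sqrt{c_G}$, dominated convergence gives the limit $\omega(a)\tilde f(0)=\tau(x)$.

Next choose $a=1$ and $f\ge0$ with $f=1$ on $[-1,2]$. For $|t-s|\le1$ we have $f(X_G-t)\ge\mathbf 1_{[s,s+1]}(X_G)$. The left-hand side of Eq. (15) is then at least $2F_0e^{-s-1}\mu_G([s,s+1])$, which proves the first bound in Eq. (13). The second follows from

$$|\phi_G^x(t)|\le\|x\|\,e^{-t}\mu_G([t-R,t+R]).$$

Finally, let $x\in\mathcal B_0$ have cutoff $g$, and approximate it in norm by a finite sum $x'=\sum_ja_jf_j(X)$ with $a_j\in\mathcal A_0$. By cyclicity, $g(X)x'g(X)$ has the same profile and the same trace $\tau$ as $\sum_ja_j(g^2f_j)(X)$, for which Eq. (14) has been proved. The remainder $g(X)(x-x')g(X)$ contributes $O(\|x-x'\|)$ to both sides, uniformly in $G$, by Eqs. (13) and (3). ∎

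## V. Rigidity of the trace

Lemma 1 still allows the profile to oscillate with frequencies larger than $\epsilon$. We exclude this by showing that, for type III$_1$, an energy translation changes an operator by commutators, up to the Boltzmann factor and a small error.

**Lemma 2.** *Let $y\in\mathcal B_0$ satisfy $\tau(zy)=0$ for every $z$ in the center of $\hat{\mathcal M}$. For every $\eta>0$ there are finitely many $u_j,v_j\in\mathcal B_0$ such that*

$$y=\sum_j[u_j,v_j]+w,\qquad w\in\mathcal B_0,\qquad\tau(|w|)<\eta . \tag{16}$$

*Proof.* This is a standard duality argument. The dual of $L^1(\hat{\mathcal M},\tau)$ is $\hat{\mathcal M}$. Suppose that $z\in\hat{\mathcal M}$ annihilates all commutators in $\mathcal B_0$, so that

$$0=\tau(z[u,v])=\tau([z,u]\,v)\qquad(u,v\in\mathcal B_0).$$

The operator $[z,u]$ is of trace class and $\mathcal B_0$ is $\sigma$-weakly dense, so $[z,u]=0$. By density again $z$ is central, and hence it annihilates $y$. The Hahn–Banach theorem places $y$ in the $L^1$ closure of the span of the commutators. We define $w$ by Eq. (16), as an element of $\mathcal B_0$. ∎

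Since Eq. (16) holds in $\mathcal B_0$, it holds exactly at every $G$ and at every energy.

**Proposition 1.** *Assume (S). If $y$ is as in Lemma 2, then $\phi_G^y(0)\to0$.*

*Proof.* The commutators in Eq. (16) do not contribute to the profile, and thus

$$|\phi_G^y(t)|=|\phi_G^w(t)|\le\phi_G^{|w|}(t).$$

Since $|w|\in\mathcal B_0$, Eq. (14) gives $\limsup\int F|\phi_G^y|\le\tau(|w|)<\eta$. As $\eta$ is arbitrary, $\int F|\phi^y_G|\to0$.

Let $y$ have a cutoff supported in $[-R,R]$. For $|t|\le\delta\le1$, Eq. (13) gives

$$|\phi_G^y(t)-\phi_G^y(0)|\le b_{R+2}\sup_{|t'|\le\delta}\|e^{-t'}\theta_{t'}y-y\|\equiv m(\delta).$$

Here $m(\delta)$ is independent of $G$ and tends to zero with $\delta$. Integrating over $[-\delta,\delta]$ we obtain

$$|\phi^y_G(0)|\le m(\delta)+\frac1{2\delta F_0}\int F\,|\phi_G^y| .$$

We let first $G\to0$ and then $\delta\to0$. ∎

*Proof of Result 1(a).* Fix $x\in\mathcal B_0$ and $t\in\mathbb R$, and put $y=e^{-t}\theta_tx-x$. By (A′) every central $z$ satisfies $\theta_tz=z$, so Eq. (3) gives

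$$\tau(zy)=e^{-t}\tau\big(\theta_t(zx)\big)-\tau(zx)=0 .$$

Proposition 1 now implies $\phi_G^x(t)-\phi_G^x(0)=\phi^y_G(0)\to0$ for every $t$. The profiles are uniformly bounded and $F$ has unit integral, so dominated convergence gives

$$\int F\,\phi_G^x-\phi_G^x(0)\to0 .$$

Together with Eq. (14), this proves Eq. (7).

For $x=f(X)$, Eq. (7) says that $\mu_G$ converges vaguely to $e^u\,du$. The limit has no atoms and Eq. (13) controls the tails. Therefore

$$\mu_G((-\infty,0])\to1,\qquad \int e^{-2|u|}\,d\mu_G\to\frac43 , \tag{17}$$

and the first limit is the remaining claim of (a). ∎

## VI. Agreement of the entropies

### A. Replica moments

*Proof of Result 1(b).* The operators $\rho^q$ and $\rho\log\rho$ belong to $\mathcal B_0$, and the map (4) commutes with continuous functional calculus. Put $N_G=\mathrm{Tr}_G\,\rho_G$. Equation (7) gives $N_G=e^{C_G}[1+o(1)]$ and

$$\mathrm{Tr}_G(\rho_G/N_G)^q=e^{(1-q)C_G}\,[\tau(\rho^q)+o(1)],$$

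which is Eq. (8) for $q\ne1$. For $q=1$,

$$S(\rho_G/N_G)=\log N_G-\frac{\mathrm{Tr}_G(\rho\log\rho)_G}{N_G}=C_G-\tau(\rho\log\rho)+o(1).\qquad∎$$

Note that no continuation from integer $q$ is involved. In particular, the limits $q\to1$ and $G\to0$ of $S_q-C_G$ commute.

### B. General states

Many microscopic states have the same semiclassical limit, and part (c) identifies which of their entropies the algebra computes. We use three properties of the relative entropy, all consequences of Kosaki's variational formula [24]. It cannot increase under pullback by a unital \*-homomorphism. For normal states it is unchanged if the range of this homomorphism is weakly dense. Finally, it is jointly weak-\* lower semicontinuous on the states of a C\*-algebra.

*Proof of the bound (9).* Let $\psi_G$ and $\psi$ be the states with densities proportional to $e^{-2|X_G|}$ and $e^{-2|X|}$. By Eqs. (7) and (17), $\psi_G(x_G)\to\psi(x)$ on $\mathcal B_0$, and hence on $\mathcal B$. Pulling back all states to the unitization of $\mathcal B$, the three properties give

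$$\liminf_{G\to0}S(\varphi_G\|\psi_G)\ge S(\varphi\|\psi). \tag{18}$$

The means of $|X|$ are finite, so the tracial expression for the relative entropy applies and yields

$$\begin{aligned}S(\varphi_G\|\psi_G)&=-S(\varphi_G)+C_G+2\varphi_G(|X_G|)+\log\tfrac43+o(1),\\ S(\varphi\|\psi)&=-S^\tau(\varphi)+2\varphi(|X|)+\log\tfrac43 .\end{aligned} \tag{19}$$

Substitution in Eq. (18) proves Eq. (9). ∎

A lift that attains the bound is constructed in Appendix A, which completes the proof of Result 1.

## VII. Relaxing the hypotheses

### A. Failure for type III$_\lambda$

Consider $N=1/G$ copies of a finite system with nonconstant Hamiltonian $h$, and let $K_G$ be the total Hamiltonian. As light observables take the operators on finitely many copies, set to zero while $N$ is too small to contain them. Then $Z_G(n)=(\mathrm{tr}\,e^{-nh})^N$ and the normalized correlators are eventually independent of $N$. Thus (S) holds, with $W_G=0$ and no Euler term.

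If $h$ has spectrum $\{0,1,\sqrt2\}$, the limit is a III$_1$ factor [25] and Result 1 applies. If the spectrum is $\{0,1\}$, the limit is of type III$_{1/e}$ and the spectrum of $X_G$ lies in $\mathbb Z-E_G$. Along a subsequence on which $E_G$ converges modulo one, some fixed interval contains no eigenvalue. Equation (7) then fails for every choice of constants. Hence (A′) cannot be dropped, or weakened to type III.

### B. The constant without a saddle

If $\mathcal M$ is a factor, the existence of a state-independent constant does not need (S), provided that the energy is thermally typical.

Fix $f_0\in C_c(\mathbb R)$ with $f_0\ge0$ and $\int e^uf_0\,du=1$. Define the smoothed state count $\nu_G(E)=\mathrm{Tr}_Gf_0(K_G-E)$ and the probability measure $dP_G=e^{-E}\nu_G(E)\,dE/Z_G(1)$.

**Proposition 2.** *In the setting of Sec. II, suppose only that $\mathcal M$ is a III$_1$ factor. Then for every $x\in\mathcal B_0$,*

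$$\int\Big|\frac{\mathrm{Tr}_G\,x_{G,E}}{\nu_G(E)}-\tau(x)\Big|\,dP_G(E)\longrightarrow0 .$$

*Proof.* For every $x\in\mathcal B_0$, and whatever the type of $\mathcal M$,

$$\frac1{Z_G(1)}\int e^{-E}\,\mathrm{Tr}_G\,x_{G,E}\,dE\longrightarrow\tau(x). \tag{20}$$

Indeed, for $x=af(X)$ the left-hand side equals $\omega_G(a;1)\int e^uf\,du$. The general case follows by the approximation at the end of Lemma 1, with error at most $\|x-x'\|\int e^ug^2\,du$.

Since $\hat{\mathcal M}$ is a factor, Lemma 2 applies to $y=x-\tau(x)f_0(X)$, and it gives $|\mathrm{Tr}_G\,y_{G,E}|\le\mathrm{Tr}_G\,|w|_{G,E}$. By Eq. (20) for $|w|$, the upper limit of the integral in the statement is at most $\eta$, which is arbitrary. ∎

Consequently Eq. (8) holds in $P_G$-probability, with $\rho_{G,E}$ in place of $\rho_G$ and $\log\nu_G(E)$ in place of $C_G$. The saddle serves to evaluate this constant and to reach the specific energy $E_G$.

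### C. Topology-changing operators

Let $\mathcal A$ contain finitely many orthogonal $\sigma$-invariant projections $p_i$ with sum one, which label sectors with cross-sections $\Sigma_i$. Suppose that each corner $p_i\mathcal Ap_i$ satisfies (A′) and (S). We denote its data by $I_i,Z_i,E_i,c_i,C_i,\tau_i$, suppressing $G$. The $p_i$ need not be central.

**Proposition 3.** *Let $v=p_jvp_i\in\mathcal B_0$ survive in both sectors, in the sense that $\tau_i(v^*v)>0$ and $\tau_j(vv^*)>0$. Then*

$$E_i=E_j,\qquad c_i=c_j,\qquad C_j-C_i\longrightarrow\log\frac{\tau_i(v^*v)}{\tau_j(vv^*)} . \tag{21}$$

*Moreover, if all sectors have the same energy $E_G$, then for every $x\in\mathcal B_0$,*

$$\mathrm{Tr}_G\,x_G=\sum_ie^{C_i}\big[\tau_i(p_ixp_i)+o(1)\big]. \tag{22}$$

*Proof.* Equation (22) is Eq. (7) applied in each corner. For Eq. (21), define

$$h_G(E)=e^{-E}\,\mathrm{Tr}_G(v^*v)_{G,E}=e^{-E}\,\mathrm{Tr}_G(vv^*)_{G,E}.$$

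Integrating over $E$ and using Eq. (20) in both corners, we find

$$\frac{Z_j(1)}{Z_i(1)}\to\frac{\tau_i(v^*v)}{\tau_j(vv^*)}. \tag{23}$$

On the other hand, Eqs. (7) and (10) give

$$h_G(E_i)\sim\frac{\tau_i(v^*v)\,Z_i(1)}{\sqrt{2\pi c_i}} . \tag{24}$$

For real $n\in D$ we have $vv^*\le b'\,p_je^{-nX}$ for some constant $b'$, because $v$ has a cutoff. Hence

$$\frac{h_G(E_i)}{Z_j(1)}\le b'\exp\frac{(n-1)I_i'(1)-I_j(n)+I_j(1)+o(1)}{G}.$$

If $I_i'(1)\ne I_j'(1)$, a suitable $n$ close to one makes this exponentially small. This contradicts Eqs. (23) and (24), according to which it is of order $\sqrt G$. Thus $E_i=E_j$.

Comparing Eq. (24) with its analogue in sector $j$ and using Eq. (23), we obtain $c_i/c_j\to1$. This ratio does not depend on $G$, so $c_i=c_j$. The last claim follows from Eqs. (10) and (23). ∎

Therefore topology-changing operators do not spoil the normalization. Whenever one of them survives, Eq. (21) expresses the relative constant through its correlators. At equal area this constant is $\mathcal S_{\rm top}\Delta\chi+\Delta W_G(1)$.

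## VIII. Topological black holes in anti-de Sitter space

For the static black holes with horizon curvature $k=0,\pm1$ and anti-de Sitter radius $\ell$ [26], we have

$$T=\frac{k}{4\pi r_h}+\frac{3r_h}{4\pi\ell^2},\qquad \frac{kA}{r_h^2}=2\pi\chi .$$

Their heat capacity is

$$c_G=T\frac{d}{dT}\frac A{4G}=\frac A{2G}\,\frac{3A+2\pi\chi\ell^2}{3A-2\pi\chi\ell^2}, \tag{25}$$

which is positive for $3A>2\pi|\chi|\ell^2$. Wherever the black hole dominates in the sense of (S) and (A′) holds, Eq. (6) becomes

$$\boxed{\;C_G=\frac A{4G}+\frac{2\pi\alpha}{G}\chi-\frac12\log\frac{\pi A}{G}-\operatorname{artanh}\frac{2\pi\chi\ell^2}{3A}+W_G(1)\;} \tag{26}$$

Two consequences follow. Firstly, Eq. (26) gives the complete difference of the constants at equal area. Besides the Euler term, it contains the loop correction and an explicit term that is nonlinear in $\chi$. For Planckian $\alpha$ and $A\sim\ell^2$ the latter is of the same order as the Euler term, so both must be subtracted before $\alpha$ is inferred from a state count.

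Secondly, at fixed area Eq. (25) is strictly increasing in $\chi$ in the stable range. By Proposition 3, no light operator that survives in both sectors can connect two of these black holes with equal area and different genus. For the comparison considered in [10], the exclusion of such operators is thus derived.

## IX. Outstanding issues

Result 1 is a theorem about any family of theories satisfying (A′) and (S). We have not constructed four-dimensional quantum gravity at finite $G$. The positivity of its trace, the validity of its saddle-point expansion and the type III$_1$ property remain physical inputs.

Hypothesis (S) requires a dominant saddle of positive heat capacity. Hence the explicit constant does not apply as it stands to asymptotically flat black holes without a cavity, or to the de Sitter static patch. For nonstationary states the proof is unchanged, but (S) must be checked for a modular flow that is not geometric.

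Finally, Lemma 2 is not constructive and gives no rate of convergence. Our analysis also places no restriction on the value of $\alpha$, which is the subject of [11].

## X. Conclusions

We proved that the algebraic and replica entropies agree including their additive constant, given a type III$_1$ limit and a stable saddle near $n=1$. The saddle fixes an energy average of the trace, and the type of the algebra removes the average. This settles the open hypothesis of [10] in this setting, and it yields Eq. (1) without factoriality or stationarity, with Eq. (22) as its extension to topology-changing operators.

The constant is given by Eq. (6), and it is the logarithm of the trace of the projection below the classical energy. Once it is included, the entropy of the crossed product is the largest entropy that a microscopic state with the given semiclassical limit can have.

## Appendix A: A lift of maximal entropy

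Call $\varphi$ *attainable* if it has a lift with $\liminf[S(\varphi_G)-C_G]\ge S^\tau(\varphi)$. In view of Eq. (9), it suffices to show that every normal state with $\varphi(|X|)<\infty$ is attainable. States with density in $\mathcal B_0$ are attainable by Eqs. (7) and (8).

Suppose that attainable states $\varphi_j$ satisfy

$$\|\varphi_j-\varphi\|\to0,\qquad\varphi_j(|X|)\to\varphi(|X|),\qquad\liminf_jS^\tau(\varphi_j)\ge S^\tau(\varphi). \tag{A1}$$

Since $\mathcal B$ is separable, a diagonal choice among their lifts shows that $\varphi$ is attainable. We apply this observation three times, writing $\rho$ for the density of $\varphi$ and $P=\mathbf 1_{[-R,R]}(X)$.

*(i) Bounded $\rho=P\rho P$.* By Kaplansky's density theorem there are $b_j\in\mathcal B$ with $0\le b_j\le\|\rho\|$ that converge strongly to $\rho$. Choose a cutoff $g$ equal to one on $[-R,R]$. The operators $\rho_j=g(X)b_jg(X)\in\mathcal B_0$ converge strongly to $\rho$, and $\rho_j\log\rho_j$ converges strongly to $\rho\log\rho$. All are uniformly bounded and supported under one projection of finite trace, so both convergences hold in $L^1$. After normalization we obtain (A1).

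*(ii) Unbounded $\rho=P\rho P$.* The normalized operators $\min(\rho,j)$ satisfy (A1) by monotone convergence, since $\tau(P)<\infty$.

*(iii) General $\rho$.* Let $\varphi_R=\varphi(P\,\cdot\,P)/\varphi(P)$, and define $\psi_R$ in the same way from the state $\psi$ of Sec. VI B. The first two conditions of (A1) hold as $R\to\infty$. We restrict $\varphi$ and $\psi$ to $P\hat{\mathcal M}P\oplus\mathbb C(1-P)$ and discard the nonnegative relative entropy of the two block weights. This gives

$$S(\varphi\|\psi)\ge\varphi(P)\,S(\varphi_R\|\psi_R)=\varphi(P)\big[S(\varphi_R\|\psi)+\log\psi(P)\big],$$

where the equality holds because $P$ commutes with the density of $\psi$. Hence $\limsup_RS(\varphi_R\|\psi)\le S(\varphi\|\psi)$, which by Eq. (19) is the third condition. ∎
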